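\documentclass[aps,twocolumn,nofootinbib,floatfix]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\p}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\eps}{\epsilon}
\newcommand{\deltaD}{\delta_{\mathrm{D}}}
\newcommand{\Sign}{\mathrm{Sign}}
\newcommand{\Jstar}{J_{\star}}
\newcommand{\Fstar}{F_{\star}}
\newcommand{\cstar}{c_{\star}}
\newcommand{\Lstar}{\Lambda_{\star}}
\newcommand{\Opp}{\Omega_{\star}''}
\newcommand{\smax}{s_{\mathrm{m}}}
\newcommand{\Tdyn}{T_{\mathrm{dyn}}}
\newcommand{\Treg}{T_{\mathrm{reg}}}
\newcommand{\Tmax}{T_{\mathrm{max}}}
\newcommand{\Tnl}{T_{\mathrm{nl}}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mE}{\mathcal{E}}
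\newcommand{\Kum}{{}_{1}F_{1}}

\begin{document}

\title{Kinetic theory of two-dimensional point vortices near a frequency extremum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ${1/N}$ relaxation of an axisymmetric distribution of $N$ point vortices whose mean angular velocity has an extremum. There, the inhomogeneous Landau equation gives a discontinuous initial flux and an infinite diffusion coefficient. Simulations by Fouvry and Chavanis show a smooth flux instead, with a smoothing that persists as $N$ grows. This has so far been fitted with a broadened resonance condition, and its persistence is unexplained. We show that the unmodified Landau equation produces it. For a prescribed frequency profile, we reduce this equation exactly to one scalar parabolic equation. On a closed resonant interval with positive initial data, we prove that the solution is unique and global, and converges exponentially to a generically non-Boltzmann state. We also prove that the discontinuity is replaced by a self-similar layer of explicit shape, which grows like $t^{1/3}$ for a softened interaction. With no adjustable parameter, this layer gives a regularisation time of about $320$ dynamical times, independent of $N$ for the published protocol, against a measured $307$. It also gives the two-hump diffusion profile and its central value, which the earlier stochastic model overestimated twentyfold. Finally, a scaling argument places the nonlinear timescale at $N^{2/5}$.
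\end{abstract}
\maketitle

\section{Introduction}
\label{sec:Introduction}

Since the work of Onsager~\cite{Onsager1949}, point vortices have served as a model of self-organisation in two-dimensional flows. Like the stars of a cluster, they first settle into a steady state of the mean-field dynamics, and then evolve slowly because their number, $N$, is finite. For axisymmetric states, this second stage is governed at order ${1/N}$ by resonances between vortices of equal angular velocity~\cite{Dubin+1988,Chavanis2001,Chavanis+2007}. The resulting kinetic equation is a case of the inhomogeneous Balescu--Lenard equation~\cite{Heyvaerts2010,Chavanis2012}, or of the Landau equation when collective effects are weak.

The outcome depends on the profile of angular velocity, or frequency. If it is monotonic, the ${1/N}$ flux vanishes. This is the kinetic blocking~\cite{Chavanis+2007}, and three-body couplings then take over at order ${1/N^{2}}$~\cite{Fouvry2022}. If it is flat, quasilinear theory fails~\cite{Taylor+1971,Dubin2003,Tep+2026}. A profile with an extremum lies in between: distinct orbits resonate, but the shear vanishes on one orbit. Little is known rigorously in that case. The derivation of the onset of test-vortex diffusion in~\cite{Duerinckx+2024} assumes a monotonic profile, and the well-posedness theory of~\cite{Duerinckx+2023} concerns homogeneous plasmas.

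The closest earlier work is that of Fouvry and Chavanis~\cite{FC25}, hereafter FC25. They showed that, at the extremum, the initial Landau flux jumps and the diffusion coefficient diverges. Their $N$-body simulations display instead a smooth flux and a finite diffusion profile with two humps. They modelled this as resonance broadening~\cite{Dupree1966}, replacing the resonant Dirac delta with a Lorentzian of fitted width ${1/\Treg}$. Three difficulties remained. The broadened equation does not conserve energy. Its self-consistent version overestimates the central diffusion coefficient by a factor of about $20$. Above all, the fitted $\Treg$ saturates near $300$ dynamical times as $N$ increases, which led FC25 to suggest that the Landau equation is not recovered for ${N \!\to\! +\infty}$.

Here, we address these three points by solving the Landau equation in time, rather than evaluating it on the initial condition.

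First, we prove that this equation is globally well posed despite its singular coefficient, and we determine its final state. No broadening is needed, so the conservation laws and the $H$-theorem are kept.

Second, we prove that the flux discontinuity is removed by a boundary layer, and we obtain its profile with an error bound. The width of the layer depends only on the elapsed fraction of the relaxation time. The runs of FC25 all last the same fraction of that time, which explains the saturation. The layer also yields the measured values of $\Treg$ and of the diffusion coefficient.

Section~\ref{sec:System} sets up the problem. Section~\ref{sec:Dynamics} solves the kinetic equation, Section~\ref{sec:Comparison} compares the solution with the measurements of FC25, and Section~\ref{sec:Conclusion} concludes. Results~1 and~2 are theorems about the Landau equation, proved in the Appendices. Sections~\ref{sec:Diffusion}, \ref{sec:Saturation} and~\ref{sec:CentralD} are leading-order calculations, and Sections~\ref{sec:Nonlinear} and~\ref{sec:Collective} are scaling estimates. We do not derive the Landau equation from the $N$-body dynamics, and we report no new simulations.

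\section{System}
\label{sec:System}

\subsection{Kinetic equation}

We adopt the setup of FC25. A vortex at radius $r$ has the action ${J \!=\! \half r^{2}}$ and the frequency ${\Omega(J)}$. The vortices carry a fraction ${q \!\ll\! 1}$ of a reference circulation, so that their individual circulation scales like ${\gamma \!\propto\! q/N}$ and their distribution function like ${F \!\propto\! q}$. At leading order in $q$, collective effects are absent, and $\Omega$ is set by an external potential and is constant in time. The Landau equation then reads ${\p_{t} F \!=\! \p_{J} \mF}$, with the flux
\begin{align}
\mF (J) = \gamma \!\int\! \rd J_{1} \, {} & \Lambda^{2} (J,J_{1}) \, \deltaD \big[ \Omega(J) \!-\! \Omega(J_{1}) \big]
\nonumber \\
\times {} & \big[ F(J_{1}) F'(J) - F(J) F'(J_{1}) \big] .
\label{eq:Landau}
\end{align}
For a logarithmic interaction of amplitude $G$, softened on the length $\eps$, the Fourier coefficients in angle are ${U_{k} \!=\! G \rho^{|k|} / (4 \pi |k|)}$. Here, ${\rho \!\leq\! 1}$ solves ${\rho \!+\! 1/\rho \!=\! (r^{2} \!+\! r_{1}^{2} \!+\! \eps^{2})/(r r_{1})}$. The total coupling coefficient is
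\begin{equation}
\Lambda^{2} = 4 \pi^{2} \sum_{k > 0} k \, U_{k}^{2} = - \tfrac{1}{4} G^{2} \ln (1 \!-\! \rho^{2}) .
\label{eq:Lambda}
\end{equation}
The local resonance, ${J_{1} \!=\! J}$, drops out of Eq.~\eqref{eq:Landau} for every $k$. We allow for both ${\eps \!>\! 0}$ and ${\eps \!=\! 0}$.

Once $F$ is divided by $q$, Eq.~\eqref{eq:Landau} involves $N$ and $q$ only through the rescaled time ${t \, q^{2}/N}$.

\subsection{Frequency profile}

We consider a smooth frequency profile on an interval ${[J_{-},J_{+}]}$, with ${J_{-} \!>\! 0}$ and ${\Omega(J_{-}) \!=\! \Omega(J_{+})}$. It has one critical point, $\Jstar$, at which ${\Opp \!\neq\! 0}$. We write ${x \!=\! J \!-\! \Jstar}$, and label the orbits with the smooth coordinate ${s \!\in\! [-\smax,\smax]}$ defined by
\begin{equation}
\Omega [J(s)] = \Omega (\Jstar) + \half \Opp \, s^{2} , \qquad J'(0) = 1 .
\end{equation}
The orbits $s$ and $-s$ are in resonance. For ${s \!>\! 0}$, we set
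\begin{align}
u & = F [J(s),t] , & a & = J'(s) ,
\nonumber \\
v & = F [J(-s),t] , & b & = J'(-s) ,
\end{align}
along with
\begin{equation}
g(s) = \frac{\gamma \, \Lambda^{2} [J(s),J(-s)]}{|\Opp|} , \qquad w(s) = \frac{s}{g(s)} .
\end{equation}
The function $g$ is bounded below by a positive constant. It is smooth for ${\eps \!>\! 0}$. For ${\eps \!=\! 0}$, it is a smooth function plus a positive multiple of ${\ln (1/s)}$. The initial condition, $F_{0}$, is smooth, with ${\Fstar \!=\! F_{0}(\Jstar) \!>\! 0}$.

\section{${1/N}$ dynamics}
\label{sec:Dynamics}

\subsection{Scalar equation}

Let us introduce the accumulated flux, ${\Delta(J,t) \!=\! \int_{0}^{t} \rd t' \mF}$, which satisfies
\begin{equation}
\p_{J} \Delta = F - F_{0} , \qquad \p_{t} \Delta = \mF .
\label{eq:Delta}
\end{equation}
Up to the factor ${2\pi/\gamma}$, it is the change in the number of vortices with an action below $J$, which is what the simulations record.

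By a \textit{solution}, we mean a function $F$ that is smooth for ${J \!\neq\! \Jstar}$ and ${t \!>\! 0}$, is continuous down to ${t \!=\! 0}$ for ${J \!\neq\! \Jstar}$, and lies between two positive constants on bounded time intervals. It must satisfy Eq.~\eqref{eq:Delta} for ${J \!\neq\! \Jstar}$, with $\Delta$ continuous across $\Jstar$. This last condition says that no circulation is created or stored at the extremum.

With primes now standing for $\p_{s}$, we have ${\p_{J} F \!=\! u'/a}$ on the right of the extremum and ${\p_{J} F \!=\! - v'/b}$ on the left. The shear, ${|\rd \Omega / \rd J|}$, is respectively ${|\Opp| s/a}$ and ${|\Opp| s/b}$. Integrating over $J_{1}$ in Eq.~\eqref{eq:Landau} gives
\begin{equation}
a \, \mF [J(s)] = - b \, \mF [J(-s)] = \frac{b \, v \, u' + a \, u \, v'}{w} .
\label{eq:pair}
\end{equation}
One function, ${Y \!=\! a \, \Delta [J(s),t] \!=\! - b \, \Delta [J(-s),t]}$, therefore describes both sides, through
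\begin{equation}
u = u_{0} + \frac{1}{a} \bigg( \frac{Y}{a} \bigg)' , \qquad
v = v_{0} + \frac{1}{b} \bigg( \frac{Y}{b} \bigg)' ,
\label{eq:uv}
\end{equation}
with ${u_{0},v_{0}}$ the initial values. The Landau equation becomes the scalar parabolic equation
\begin{equation}
w \, \p_{t} Y = \mN [Y] \equiv b \, v \, u' + a \, u \, v' ,
\label{eq:scalar}
\end{equation}
with ${Y(s,0) \!=\! 0}$. This reduction is exact, and it has two immediate consequences.

First, since ${a(0) \!=\! b(0)}$ and $\Delta$ is continuous, the two expressions of $Y$ can only agree at ${s \!=\! 0}$ if
\begin{equation}
Y (0,t) = 0 .
\label{eq:BC}
\end{equation}
No net circulation ever crosses the extremum.

Second, suppose that the flux vanishes at $J_{\pm}$, so that ${Y(\smax,t) \!=\! 0}$. For any smooth $\varphi$, we then have
\begin{equation}
\int \!\! \rd J \, \varphi \, (F \!-\! F_{0}) = - \!\! \int_{0}^{\smax} \!\!\!\! \rd s \, Y \Big[ \p_{J} \varphi \Big]_{J(-s)}^{J(s)} .
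\label{eq:invariants}
\end{equation}
Hence ${\int \! \rd J \varphi F}$ is conserved whenever ${\p_{J} \varphi}$ is a function of ${\Omega(J)}$. Circulation, momentum and energy correspond to ${\p_{J} \varphi \!=\! 0}$, $1$ and $\Omega$. They are the first three of infinitely many invariants.

\subsection{Long-term relaxation}

The diffusivity in Eq.~\eqref{eq:scalar} is infinite at ${s \!=\! 0}$, and it would vanish if $u$ and $v$ both did. Neither feature leads to a breakdown.

\medskip
\noindent\textbf{Result 1.} \textit{Let ${\eps \!\geq\! 0}$, let $F_{0}$ be smooth and positive on ${[J_{-},J_{+}]}$, and impose a vanishing flux at $J_{\pm}$.}

\textit{(i) The Landau equation has a unique solution for all ${t \!\geq\! 0}$. It lies between two positive constants that are independent of time, and its entropy, ${S \!=\! - \! \int \! \rd J F \ln F}$, does not decrease.}

\textit{(ii) For almost every ${t \!>\! 0}$, the flux is a continuous function of $J$ and vanishes at $\Jstar$.}

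\textit{(iii) The solution converges exponentially in $L^{2}$ to the unique maximiser, $F_{\infty}$, of $S$ at fixed values of all the invariants above. This state is such that ${\p_{J} \ln F_{\infty}}$ takes equal values on resonant orbits.}
\medskip

The proof is given in Appendices~\ref{app:Comparison} and~\ref{app:Global}.

For a Boltzmann distribution, ${\p_{J} \ln F}$ is an affine function of $\Omega$. Such distributions have three parameters, so they generically cannot match all the invariants of $F_{0}$. Relaxation at order ${1/N}$ thus stops short of thermal equilibrium, even though every orbit keeps a resonant partner. This differs from the blocking of~\cite{Chavanis+2007}, where the resonances disappear.

As an example, take $\Omega$ even in $x$, so that ${a \!=\! b \!=\! 1}$. Then ${u \!-\! v}$ is frozen and ${\mN \!=\! (uv)'}$, so that
\begin{equation}
F_{\infty} (\Jstar \!+\! x) = d(x) + \sqrt{d(x)^{2} + C} .
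\end{equation}
Here, ${d(x)}$ is the odd part of ${F_{0}(\Jstar \!+\! x)}$, and $C$ is fixed by the total circulation.

\subsection{Boundary layer}
\label{sec:Layer}

Let us now turn to early times, and first take ${\eps \!>\! 0}$. We introduce
\begin{equation}
\kappa = \frac{2 \gamma \Lstar^{2} \Fstar}{|\Opp|} , \qquad
\cstar = \Fstar \, \frac{\rd^{2} \ln F_{0}}{\rd J^{2}} \bigg|_{\Jstar} ,
\label{eq:kappa}
\end{equation}
with ${\Lstar \!=\! \Lambda (\Jstar,\Jstar)}$. Near the extremum, Eq.~\eqref{eq:pair} gives the initial flux ${\mF \!\simeq\! \kappa \cstar \Sign [x]}$. This is the discontinuity found by FC25. For ${\cstar \!\neq\! 0}$, it conflicts with Eq.~\eqref{eq:BC}, so it cannot last.

For small $s$ and $Y$, Eq.~\eqref{eq:scalar} reduces to ${\p_{t} Y \!=\! \kappa \, (\cstar \!+\! Y''/s)}$. The flux then obeys ${|x| \, \p_{t} \mF \!=\! \kappa \, \p_{x}^{2} \mF}$, with ${\mF \!=\! 0}$ at ${x \!=\! 0}$. This is the problem solved by L\'ev\^eque for heat transfer in a shear flow~\cite{Leveque1928}. Its solution is
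\begin{equation}
\mF = \kappa \cstar \, \Sign [x] \, P \bigg( \frac{|x|}{\ell} \bigg) , \qquad \ell = (9 \kappa t)^{1/3} ,
\label{eq:Leveque}
\end{equation}
with
\begin{equation}
P (\xi) = \frac{1}{\Gamma(4/3)} \int_{0}^{\xi} \!\! \rd y \, \re^{- y^{3}} .
\end{equation}
Its time average involves the function
\begin{equation}
\Phi (\xi) = \!\! \int_{0}^{1} \!\! \rd \tau \, P \bigg( \frac{\xi}{\tau^{1/3}} \bigg) , \qquad \Phi'(0) = \frac{3}{2 \, \Gamma(4/3)} ,
\end{equation}
which is concave and rises from $0$ to $1$. The next result shows that this profile describes the full nonlinear equation.

\medskip
\noindent\textbf{Result 2.} \textit{Consider a solution on ${[J(-s_{1}),J(s_{1})]}$, for some ${s_{1} \!>\! 0}$, whose flux at ${J(s_{1})}$ stays bounded as ${t \!\to\! 0}$. Then, for ${t \!\to\! 0}$ and uniformly on this interval,}
\begin{equation}
\Delta (J,t) = \frac{\cstar \ell^{3}}{9} \, \Sign [x] \, \Phi \bigg( \frac{|x|}{\ell} \bigg) + \mO \big( \eta \, \ell^{2} |x| \big) .
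\label{eq:layer}
\end{equation}
\textit{For ${\eps \!>\! 0}$, one has ${\ell^{3} \!=\! 9 \kappa t}$ and ${\eta \!=\! \ell}$. For ${\eps \!=\! 0}$, one has ${\ell^{3} \!=\! 18 \Fstar \, g(\ell) \, t}$ and ${\eta \!=\! 1/\ln (1/\ell)}$.}
\medskip

The proof is given in Appendix~\ref{app:Layer}. The hypothesis holds for all the solutions of Result~1. Since it is local, it also allows for distributions that vanish away from $\Jstar$, such as the one used by FC25. Without softening, the profile is unchanged and the width grows like ${[t \ln (1/t)]^{1/3}}$.

The error in Eq.~\eqref{eq:layer} is proportional to $|x|$. It therefore controls the central slope of $\Delta$, i.e.\ the change of $F$ at the extremum:
\begin{equation}
\frac{\Delta}{x} \bigg|_{x \to 0} = \frac{\cstar \, \ell^{2}}{6 \, \Gamma(4/3)} + \mO (\eta \, \ell^{2}) .
\label{eq:central}
\end{equation}
For ${\eps \!>\! 0}$, this grows like $t^{2/3}$. The evolution at the extremum is thus never linear in time, however short the measurement is compared with the relaxation time.

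\subsection{Diffusion}
\label{sec:Diffusion}

We now take ${\eps \!>\! 0}$, and follow a test vortex of zero circulation. Its probability density obeys ${\p_{t} f \!=\! \half \p_{J} [D_{2} \p_{J} f]}$, with
\begin{equation}
D_{2} = 2 \gamma \!\int\! \rd J_{1} \, \Lambda^{2} \, \deltaD \big[ \Omega(J) \!-\! \Omega(J_{1}) \big] F(J_{1}) \simeq \frac{2 \kappa}{|x|} .
\label{eq:D2}
\end{equation}
The last expression is the leading order in the layer, where the local and non-local resonances contribute equally.

A vortex leaves the point where $D_{2}$ is infinite at once, so its displacement is finite. Starting from ${|x| \!=\! \xi \ell}$, we find in Appendix~\ref{app:Test}
\begin{equation}
\big\langle [J(t) \!-\! J(0)]^{2} \big\rangle = \ell^{2} \, m (\xi) ,
\label{eq:MSD}
\end{equation}
where, in terms of Kummer's function,
\begin{align}
m (\xi) = {} & \frac{\Kum \big( \!-\! \tfrac{2}{3} ; \tfrac{1}{3} ; - \xi^{3} \big)}{\Gamma(1/3)} + \xi^{2}
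\nonumber \\
& - \frac{2 \, \Gamma(4/3)}{\Gamma(5/3)} \, \xi^{3} \, \Kum \big( \tfrac{1}{3} ; \tfrac{5}{3} ; - \xi^{3} \big) .
\label{eq:m}
\end{align}

For ${\xi \!\gg\! 1}$, we have ${m \!\simeq\! 2/(9\xi)}$, and Eq.~\eqref{eq:MSD} returns ${D_{2} \, t}$. For ${\xi \!\ll\! 1}$, we have
\begin{equation}
m (\xi) = \frac{1}{\Gamma(1/3)} + \xi^{2} + \mO (\xi^{3}) .
\end{equation}
The mean squared displacement therefore has a local \textit{minimum} at the orbit where $D_{2}$ diverges. It rises from ${m(0) \!\simeq\! 0.37}$ to about $0.48$ near ${\xi \!\simeq\! 0.6}$, on both sides, before decreasing. At the centre, the finite-time diffusion coefficient, ${\ell^{2} m(0)/t}$, decays like $t^{-1/3}$. FC25 report both the two humps and a late-time decay.

\section{Comparison with $N$-body measurements}
\label{sec:Comparison}

\subsection{Saturation of the regularisation time}
\label{sec:Saturation}

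FC25 measure the flux with a linear fit of ${t \!\mapsto\! \Delta(J,t)}$, which we take to extend over the whole run, ${0 \!\leq\! t \!\leq\! \Tmax}$. The least-squares slope is
\begin{equation}
\beta (J) = \frac{12}{\Tmax^{3}} \int_{0}^{\Tmax} \!\!\!\! \rd t \, \big( t - \half \Tmax \big) \, \Delta (J,t) .
\end{equation}
This operation maps $t^{2/3}$ to ${\tfrac{9}{10} \Tmax^{-1/3}}$. From Eq.~\eqref{eq:central}, we obtain
\begin{equation}
\frac{\rd \beta}{\rd J} \bigg|_{\Jstar} \simeq \frac{27}{20 \, \Gamma(4/3)} \, \frac{\kappa \cstar}{\ell (\Tmax)} .
\label{eq:slope_true}
\end{equation}

They then choose $\Treg$ so as to match this slope with that of the initial flux, computed with $\deltaD$ replaced by ${\delta_{\Treg}(\omega) \!=\! \Treg / (\pi [1 \!+\! \omega^{2} \Treg^{2}])}$. For large $\Treg$, the latter slope is
\begin{equation}
\gamma \Lstar^{2} \Fstar \cstar \!\! \int \!\! \rd x_{1} \, \delta_{\Treg} \big( \half \Opp x_{1}^{2} \big) = \frac{\kappa \cstar}{2} \sqrt{|\Opp| \Treg} .
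\label{eq:slope_reg}
\end{equation}
Equating Eqs.~\eqref{eq:slope_true} and~\eqref{eq:slope_reg}, we find that this procedure, applied to a solution of the Landau equation, returns
\begin{equation}
\Treg \simeq \bigg[ \frac{27}{10 \, \Gamma(4/3)} \bigg]^{2} \frac{1}{|\Opp| \, (9 \kappa \Tmax)^{2/3}} .
\label{eq:Treg}
\end{equation}

Now, ${\kappa \!\propto\! q^{2}/N}$, while the duration of the runs of FC25 is
\begin{equation}
\Tmax = 1013 \, \Tdyn \, \bigg( \frac{10^{-4}}{q} \bigg)^{2} \frac{N}{2000} ,
\label{eq:Tmax}
\end{equation}
with $\Tdyn$ the dynamical time. The product ${\kappa \Tmax}$ is the same in all of them. Hence $\Treg$ depends on neither $N$ nor $q$. The saturation is what the Landau equation predicts for this protocol, and it is no evidence against that equation.

For the parameters of FC25 (Appendix~\ref{app:Numbers}), with actions in units of the centre $J_{0}$ of their distribution, we get ${\ell (\Tmax) \!\simeq\! 0.049}$ and
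\begin{equation}
\Treg \simeq 320 \, \Tdyn .
\end{equation}
They measure ${307 \, \Tdyn}$ in their reference case, ${(N,q) \!=\! (2000,10^{-4})}$, and a plateau at ${3 \!\times\! 10^{2} \, \Tdyn}$.

\subsection{Central diffusion coefficient}
\label{sec:CentralD}

In the same reference case, FC25 estimate the diffusion coefficient from the growth of the mean squared displacement between ${t_{1} \!=\! 500 \, \Tdyn}$ and ${t_{2} \!=\! 1000 \, \Tdyn}$, and rescale it by ${N \Tdyn / q^{2}}$. At the extremum, Eq.~\eqref{eq:MSD} gives
\begin{equation}
\mD_{\star} = \frac{N \Tdyn}{q^{2}} \, \frac{\ell^{2}(t_{2}) - \ell^{2}(t_{1})}{\Gamma(1/3) \, (t_{2} - t_{1})} \simeq 1.3 \!\times\! 10^{5} .
\end{equation}
Their stochastic model gives ${2.6 \!\times\! 10^{6}}$, which they state is about $20$ times the measured value. The latter is thus close to ${1.3 \!\times\! 10^{5}}$.

Nothing was fitted in either comparison. Yet, the closeness of the agreement is partly fortuitous. Both predictions are of leading order in $\ell$, and ${g(s)}$ falls by almost a half between ${s \!=\! 0}$ and ${s \!=\! 0.049}$. Changing $\kappa$ by that full amount would change each of them by a factor of $1.5$.

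\subsection{Nonlinear timescale}
\label{sec:Nonlinear}

The Landau equation assumes that phase mixing is faster than the evolution it describes. Across the layer, this requires ${|\Opp| \, \ell^{2} t \!\gg\! 1}$. This condition defines a time and a width,
\begin{equation}
\Tnl = \frac{1}{\kappa^{2/5} |\Opp|^{3/5}} , \qquad \delta = \bigg( \frac{\kappa}{|\Opp|} \bigg)^{1/5} ,
\label{eq:Tnl}
\end{equation}
so that ${\Tnl \!\propto\! (N/q^{2})^{2/5}}$.

The same scales follow from the equations of motion. Near $\Jstar$, for ${\eps \!>\! 0}$ and in the rotating frame, these read ${\dot{\theta}_{i} \!=\! \half \Opp x_{i}^{2}}$ and ${\dot{x}_{i} \!=\! - \gamma \sum_{j} \p_{\theta} U (\theta_{i} \!-\! \theta_{j})}$, with the interaction $U$ evaluated on the orbit $\Jstar$. With ${X \!=\! x/\delta}$ and ${\tau \!=\! t/\Tnl}$, they become
\begin{equation}
\frac{\rd \theta_{i}}{\rd \tau} = \pm \frac{X_{i}^{2}}{2} , \quad
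\frac{\rd X_{i}}{\rd \tau} = - \sum_{j} \frac{\p_{\theta} U (\theta_{i} \!-\! \theta_{j})}{\sqrt{2 \Lstar^{2} \, \nu}} ,
\label{eq:local}
\end{equation}
where ${\nu \!=\! \Fstar \delta / \gamma}$ is the number density in the ${(\theta,X)}$ plane. For ${\nu \!\gg\! 1}$, the Poisson fluctuations of this force are of order unity, and no small parameter is left. We therefore expect resonance broadening proper to act on the scales of Eq.~\eqref{eq:Tnl}.

The exponent $2/5$ is smaller than the values $1/2$ and $2/3$ proposed by FC25, because a displacement $\delta$ through the residual shear is enough to dephase a vortex. If ${\Omega \!-\! \Omega(\Jstar) \!\propto\! x^{n}}$, the same rescaling gives ${\Tnl \!\propto\! N^{n/(2n+1)}}$. This recovers Dupree's $N^{1/3}$ for ${n \!=\! 1}$~\cite{Dupree1966}, and the $N^{1/2}$ of Taylor and McNamara for ${n \!\to\! +\infty}$~\cite{Taylor+1971}.

In the reference case, ${\Tnl \!\simeq\! 3 \!\times\! 10^{2} \, \Tdyn}$, up to a factor of order unity. This is the time at which the finite-time diffusion coefficient of FC25 stops growing. The plateau of Eq.~\eqref{eq:Treg} requires ${\Tmax \!\gtrsim\! \Tnl}$, i.e.\ ${\sqrt{N}/q \!\gtrsim\! 2 \!\times\! 10^{5}}$, while FC25 find its onset at ${3 \!\times\! 10^{5}}$. In much shorter runs, the resonance width is set by the duration of the run~\cite{Chavanis+2007}, and one expects ${\Treg \!\propto\! \Tmax}$.

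\subsection{Collective effects}
\label{sec:Collective}

The vanishing shear also enhances collective effects. The dressed coupling coefficients involve the integral ${2 \pi \! \int \! \rd J_{1} \, U_{k} F'(J_{1}) / [\Omega(J_{1}) \!-\! \Omega(J)]}$~\cite{Chavanis2012}. For small $x$, its resonant part is imaginary, with modulus ${\lambda_{k}/|x|}$, where
\begin{equation}
\lambda_{k} = \frac{4 \pi^{2} \, U_{k} \, |F_{0}'(\Jstar)|}{|\Opp|} .
\end{equation}
Keeping only this part multiplies $U_{k}^{2}$ by ${x^{2}/(x^{2} \!+\! \lambda_{k}^{2})}$, a suppression akin to vorticity depletion~\cite{Bouchet+2010}. Equation~\eqref{eq:layer} thus requires ${\ell \!\gg\! \lambda_{1}}$, and Eq.~\eqref{eq:Tnl} requires ${\delta \!\gg\! \lambda_{1}}$. In the reference case, ${\lambda_{k} \!\lesssim\! 0.009/k}$. This is well below ${\ell (\Tmax)}$, but comparable to ${\delta \!\simeq\! 0.016}$ for the first harmonic.

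\section{Conclusions}
\label{sec:Conclusion}

We have shown that the Landau equation for point vortices needs no regularisation at a frequency extremum. It is globally well posed, it transports no net circulation across the extremum, and it removes its own flux discontinuity through the layer of Eq.~\eqref{eq:layer}. This layer accounts for the saturation of the regularisation time observed by FC25, for the level of the plateau, and for the central value and two-hump shape of their diffusion profile. We close with three directions for further work.

\textit{Duration of the runs}. On the plateau, Eq.~\eqref{eq:Treg} predicts ${\Treg \!\propto\! \Tmax^{-2/3}}$ at fixed ${(N,q)}$. A longer run should give a smoother flux, whereas a fixed broadening would leave it unchanged. This can be tested on existing large-$N$ simulations by shortening the fitting window.

\textit{Inner dynamics}. We have not solved Eq.~\eqref{eq:local}. Its statistics should describe the crossover at ${t \!\sim\! \Tnl}$, for which we only have scaling estimates.

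\textit{Self-consistent profiles}. For ${q \!\sim\! 1}$, the extremum moves and the couplings are dressed. Equation~\eqref{eq:pair} keeps its form at each time, but it no longer integrates into Eq.~\eqref{eq:uv}. Results~1 and~2 do not cover that regime.

\appendix

\section{Comparison principle}
\label{app:Comparison}

In the Appendices, $c$ and $C$ are positive constants that may change from line to line, and ${p \!=\! Y'}$. Following Eq.~\eqref{eq:uv},
\begin{equation}
u = u_{0} + \frac{p}{a^{2}} - \frac{a' Y}{a^{3}} , \qquad
v = v_{0} + \frac{p}{b^{2}} - \frac{b' Y}{b^{3}} ,
\label{eq:uvp}
\end{equation}
so that
\begin{equation}
\mN [Y] = A \, Y'' + B , \qquad A = \frac{b v}{a^{2}} + \frac{a u}{b^{2}} .
\label{eq:AB}
\end{equation}
Both $A$ and $B$ are polynomials in ${(Y,p)}$, with coefficients smooth in $s$, and $A$ is affine. We call a function $Y$ \textit{admissible} if it is continuous, is smooth for ${s,t \!>\! 0}$, and has ${c \!\leq\! u,v \!\leq\! C}$. Then $p$ is bounded.

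\textit{Energy estimate}. Let $Y_{1}$ and $Y_{2}$ be admissible on ${[0,s_{1}] \!\times\! [0,T]}$. Suppose that
\begin{equation}
w \, \p_{t} Y_{1} - \mN [Y_{1}] \leq w \, \p_{t} Y_{2} - \mN [Y_{2}] ,
\end{equation}
and that ${Y_{1} \!\leq\! Y_{2}}$ at ${s \!=\! 0}$ and ${s \!=\! s_{1}}$. Then ${W \!=\! \max [Y_{1} \!-\! Y_{2} , 0]}$ satisfies
\begin{equation}
\frac{\rd}{\rd t} \!\int\! \rd s \, w W^{2} + c \!\int\! \rd s \, W'^{2} \leq C \!\int\! \rd s \, w W^{2} .
\label{eq:energy}
\end{equation}

To prove this, write ${\mN \!=\! \p_{s} [Q(s,Y,Y')] \!+\! R(s,Y,Y')}$, with ${Q \!=\! \int_{0}^{p} \rd \tilde{p} \, A}$ and $R$ a polynomial in ${(Y,p)}$. Since $A$ is affine, ${A \!\geq\! c}$ on the segment joining ${(Y_{1},Y_{1}')}$ to ${(Y_{2},Y_{2}')}$. Where ${W \!>\! 0}$, we thus have
\begin{align}
Q_{1} - Q_{2} & = \bar{A} \, W' + \mO (W) , \qquad \bar{A} \geq c ,
\nonumber \\
R_{1} - R_{2} & = \mO (W + |W'|) .
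\end{align}
We multiply by $W$ and integrate by parts. The boundary terms vanish, because $Q$ is bounded and $W$ vanishes at both ends. Young's inequality gives Eq.~\eqref{eq:energy}, with ${C \! \int \! \rd s \, W^{2}}$ on the right. Finally, since ${W(0) \!=\! 0}$, for any ${s_{0} \!>\! 0}$,
\begin{equation}
\int\! \rd s \, W^{2} \leq s_{0}^{2} \!\int\! \rd s \, W'^{2} + \frac{1}{\min_{s \geq s_{0}} \! w} \!\int\! \rd s \, w W^{2} .
\end{equation}
Choosing $s_{0}$ small concludes the proof.

\textit{Consequences}. By Gr\"onwall's lemma, ${Y_{1} \!\leq\! Y_{2}}$ for all ${t \!\leq\! T}$ if this holds at ${t \!=\! 0}$. This is the comparison principle, and it implies uniqueness in Result~1. For two solutions with the same boundary values, Eq.~\eqref{eq:energy} also holds for ${W \!=\! Y_{1} \!-\! Y_{2}}$.

\section{Global solution}
\label{app:Global}

Here, we prove Result~1. The key step is a two-sided bound on $F$ that does not involve the singular weight, $w$. It relies on a first integral of the steady equation, an idea that goes back to Zelenyak~\cite{Zelenyak1968}.

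\textit{Steady orbits}. On the domain ${u,v \!>\! 0}$, let
\begin{equation}
Z = \frac{\ln u}{a} + \frac{\ln v}{b} , \qquad
h = - \frac{a' \ln u}{a^{2}} - \frac{b' \ln v}{b^{2}} .
\end{equation}
Then ${\mN \!=\! a b u v \, \mG}$, with
\begin{equation}
\mG = \frac{(\ln u)'}{a} + \frac{(\ln v)'}{b} = Z' - h .
\end{equation}
At fixed ${(s,Y)}$, we have ${\p Z / \p p \!>\! 0}$, and $Z$ covers the real line. We may thus use ${(s,Y,Z) \!\in\! [0,\smax] \!\times\! \mathbb{R}^{2}}$ as coordinates. Steady solutions are the orbits of
\begin{equation}
Y' = p (s,Y,Z) , \qquad Z' = h (s,Y,Z) .
\label{eq:ODE}
\end{equation}
Eliminating $p$ from Eq.~\eqref{eq:uvp} gives the identity
\begin{equation}
a^{2} u - b^{2} v = a^{2} u_{0} - b^{2} v_{0} - \bigg( \frac{a'}{a} - \frac{b'}{b} \bigg) Y .
\label{eq:identity}
\end{equation}

Let us show that every orbit extends to the whole of ${[0,\smax]}$. On an orbit, ${\mG \!=\! 0}$, so that ${u' \!=\! \mu \, a u}$ and ${v' \!=\! - \mu \, b v}$ for some ${\mu(s)}$. We set ${E \!=\! 1 \!+\! |Y| \!+\! u \!+\! v}$, and note that ${|p| \!\leq\! C E}$. Differentiating Eq.~\eqref{eq:identity} yields ${|\mu| (a^{3} u \!+\! b^{3} v) \!\leq\! C E}$. Hence $|u'|$, $|v'|$ and $|Y'|$ are all at most ${C E}$. By Gr\"onwall's lemma, ${E \!\leq\! C E_{0}}$, with $E_{0}$ the value at the starting point.

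Next, let $\hat{Z}$ and $\hat{h}$ be defined like $Z$ and $h$, but with ${(u/E_{0},v/E_{0})}$ in place of ${(u,v)}$. We still have ${\hat{Z}' \!=\! \hat{h}}$. Since ${\ln (u/E_{0})}$ and ${\ln (v/E_{0})}$ are bounded above, each has a modulus at most ${C (1 \!+\! |\hat{Z}|)}$. Therefore
\begin{equation}
|\hat{Z}'| \leq C \, (1 + |\hat{Z}|) ,
\label{eq:Zhat}
\end{equation}
and ${1 \!+\! |\hat{Z}|}$ changes by at most a constant factor along the orbit. Both $Y$ and $Z$ remain finite, as claimed.

\textit{First integral}. Let ${I(s,Y,Z)}$ be the value of $Z$ at $\smax$ on the orbit through ${(s,Y,Z)}$. This smooth function has two further properties.

(a) We have ${\p I / \p Z \!>\! 0}$. Indeed, a variation at fixed ${(s,Z)}$ takes the form ${\delta u \!=\! \vartheta \, a u}$, ${\delta v \!=\! - \vartheta \, b v}$. It gives ${\delta h \!=\! - (a'/a \!-\! b'/b) \, \vartheta}$, and Eq.~\eqref{eq:identity} relates $\vartheta$ to ${\delta Y}$. We obtain
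\begin{equation}
\frac{\p h}{\p Y} = \frac{(a'/a - b'/b)^{2}}{a^{3} u + b^{3} v} \geq 0 .
\end{equation}
Since also ${\p p / \p Z \!>\! 0}$, the linearisation of Eq.~\eqref{eq:ODE} has non-negative off-diagonal entries. A perturbation that starts from ${(\delta Y , \delta Z) \!=\! (0,1)}$ keeps ${\delta Y \!\geq\! 0}$ and ${\delta Z \!>\! 0}$.

(b) We have ${I \!\to\! \pm \infty}$ for ${Z \!\to\! \pm \infty}$, uniformly in $s$ and in bounded $Y$. For ${Z \!\to\! - \infty}$, one of ${u,v}$ tends to zero, so $E_{0}$ stays bounded by Eq.~\eqref{eq:identity}. Then ${|\hat{Z}(\smax)|}$ diverges by Eq.~\eqref{eq:Zhat}, while $\hat{Z}$ is bounded above. Hence ${I \!\to\! - \infty}$. For ${Z \!\to\! + \infty}$, Eq.~\eqref{eq:identity} shows that $u$, $v$ and $E_{0}$ diverge with bounded ratios. Then $\hat{Z}$ is bounded along the orbit, and ${I \!\geq\! c \ln E_{0} \!-\! C}$.

\textit{A priori bound}. Let us replace $w$ by weights $w_{n}$ that are smooth, positive and uniformly bounded on ${[0,\smax]}$, and equal to $w$ for ${s \!\geq\! 1/n}$. Consider a solution of ${w_{n} \p_{t} Y \!=\! \mN [Y]}$, with zero initial and boundary values, for as long as ${u,v \!>\! 0}$. Integrating ${a u \!\geq\! 0}$ over ${[0,s]}$ and over ${[s,\smax]}$ gives
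\begin{equation}
|Y| \leq a \!\int_{0}^{\smax} \!\!\! \rd \tilde{s} \, a \, u_{0} .
\label{eq:Ybound}
\end{equation}

Let ${\mI(s,t)}$ be $I$ evaluated on this solution, and let subscripts denote partial derivatives. As $I$ is constant on steady orbits, ${\mI' \!=\! I_{Z} \mG}$. Hence ${\p_{t} Y \!=\! \sigma \mI'}$, with ${\sigma \!=\! a b u v / (w_{n} I_{Z}) \!>\! 0}$. The chain rule then gives
\begin{equation}
\p_{t} \mI = I_{Z} Z_{p} \, (\sigma \mI')' + (I_{Y} + I_{Z} Z_{Y}) \, \sigma \mI' .
\end{equation}
This is a linear parabolic equation with no zeroth-order term. At both ends, ${\p_{t} Y \!=\! 0}$, i.e.\ ${\mI' \!=\! 0}$. We apply the maximum principle from a time ${t_{0} \!>\! 0}$, and let ${t_{0} \!\to\! 0}$. It shows that $\mI$ stays between its initial extrema.

Together with (b) and Eq.~\eqref{eq:Ybound}, this confines ${(s,Y,Z)}$ to a compact set, $\mathcal{K}$, that is independent of $t$ and $n$. In particular, ${c \!\leq\! u,v \!\leq\! C}$.

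\textit{Existence}. We use the following classical facts~\cite{LSU1968,Lieberman1996}. Let $\alpha_{1}$ and $\alpha_{0}$ be smooth functions of ${(s,Y,p)}$, bounded along with their derivatives, with ${\alpha_{1} \!\geq\! c}$. Then ${\p_{t} Y \!=\! \alpha_{1} Y'' \!+\! \alpha_{0}}$, with zero initial and boundary values, has a global solution. It is smooth for ${t \!>\! 0}$, and $Y$ and $Y'$ are continuous down to ${t \!=\! 0}$. Local bounds on $Y$, $Y'$ and the coefficients control a local H\"older norm of $Y'$. They also control all higher derivatives, except at the two corners ${(s,t) \!=\! (0,0)}$ and ${(\smax,0)}$.

We modify ${A/w_{n}}$ and ${B/w_{n}}$ outside a neighbourhood of $\mathcal{K}$ so that these facts apply. By continuity and the a priori bound, the solution, $Y_{n}$, never leaves $\mathcal{K}$, so it solves the unmodified equation.

On any region ${s \!\geq\! s_{0} \!>\! 0}$, the coefficients are independent of $n$ for large $n$. A subsequence therefore converges to a solution of Eq.~\eqref{eq:scalar}, with $Y_{n}'$ converging locally uniformly for ${s \!>\! 0}$ and ${t \!\geq\! 0}$. The bound ${|Y_{n}| \!\leq\! C s}$ ensures Eq.~\eqref{eq:BC}, and the bounds on ${u,v}$ pass to the limit. The same local estimates bound ${\p_{t} Y}$ down to ${t \!=\! 0}$ at any interior $s_{1}$, as required in Result~2.

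\textit{Continuity of the flux}. We have ${\mN [0] \!=\! \mO(s)}$ (see Eq.~\ref{eq:expansion}), so that ${\int \! \rd s \, \mN[0]^{2}/w}$ is finite, even for ${\eps \!=\! 0}$. Let ${\| W \|_{w}^{2} \!=\! \int \! \rd s \, w W^{2}}$. Repeating the energy estimate for ${W \!=\! Y \!-\! 0}$ adds a term ${C \| W \|_{w}}$ to the right of Eq.~\eqref{eq:energy}. This gives ${\| Y(\tau) \|_{w} \!\leq\! C \tau}$ for small $\tau$.

We now apply Eq.~\eqref{eq:energy} to ${W \!=\! Y(t \!+\! \tau) \!-\! Y(t)}$, and find ${\int_{0}^{T} \! \rd t \! \int \! \rd s \, W'^{2} \!\leq\! C \tau^{2}}$. Thus ${\p_{t} Y}$ belongs to ${L^{2}(0,T;H^{1}_{0})}$. For almost every $t$, it is continuous in $s$ and vanishes at ${s \!=\! 0}$. With Eq.~\eqref{eq:pair}, this proves (ii).

\textit{Convergence}. For the solutions $Y_{n}$, an integration by parts gives
\begin{equation}
\frac{\rd S}{\rd t} = \!\int\! \rd s \, \frac{a b u v}{w_{n}} \, \mG^{2} \geq c \, \| \mG \|^{2} ,
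\label{eq:H}
\end{equation}
with ${\| \cdot \|}$ the $L^{2}$ norm. Since $S$ is bounded, ${\| \mG \| \!\to\! 0}$ along a sequence of times. Along it, ${Z' \!=\! h \!+\! \mG}$ is bounded in $L^{2}$. A subsequence of ${(Y,Z)}$ then converges uniformly to an orbit of Eq.~\eqref{eq:ODE}, $Y_{\infty}$, that vanishes at both ends.

Consider any $Y$ that vanishes at both ends and has ${u,v \!>\! 0}$. We write ${\delta u \!=\! u \!-\! u_{\infty}}$, ${\delta v \!=\! v \!-\! v_{\infty}}$ and ${W \!=\! Y \!-\! Y_{\infty}}$. Using ${a \, \delta u \!=\! (W/a)'}$, ${b \, \delta v \!=\! (W/b)'}$ and ${\mG_{\infty} \!=\! 0}$, we find
\begin{align}
S_{\infty} \!-\! S & = \!\int\! \rd s \Big[ a \Big( u \ln \frac{u}{u_{\infty}} \!-\! \delta u \Big) \!+\! b \Big( v \ln \frac{v}{v_{\infty}} \!-\! \delta v \Big) \Big] ,
\nonumber \\
- \!\! \int\! \rd s \, \mG W & = \!\int\! \rd s \Big[ a \, \delta u \ln \frac{u}{u_{\infty}} + b \, \delta v \ln \frac{v}{v_{\infty}} \Big] .
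\end{align}
By Eq.~\eqref{eq:invariants}, the distributions that share the invariants of $F_{0}$ are exactly those of the form of Eq.~\eqref{eq:uv}, with $Y$ vanishing at both ends. The first line therefore shows that $F_{\infty}$ is the unique maximiser. In particular, it does not depend on $n$.

On $\mathcal{K}$, both right-hand sides lie between two constant multiples of ${\| \delta u \|^{2} \!+\! \| \delta v \|^{2}}$. Since ${\| W \| \!\leq\! C \| \delta u \|}$, the second line gives ${\| \delta u \| \!+\! \| \delta v \| \!\leq\! C \| \mG \|}$. Hence ${S_{\infty} \!-\! S \!\leq\! C \, \rd S / \rd t}$, by Eq.~\eqref{eq:H}, and ${\| F \!-\! F_{\infty} \| \!\leq\! C \re^{- c t}}$. The constants are independent of $n$, so this bound and the monotonicity of $S$ hold in the limit. This completes the proof of (i) and (iii).

\section{Boundary layer}
\label{app:Layer}

To prove Result~2, we trap $Y$ between two explicit functions. We fix a small final time, $T$, and set ${\ell \!=\! \ell(T)}$ and ${\xi \!=\! s/\ell}$. We take ${\bar{g} \!=\! g(0)}$ for ${\eps \!>\! 0}$, and ${\bar{g} \!=\! g(\ell)}$ for ${\eps \!=\! 0}$. In both cases, we write ${\kappa \!=\! 2 \Fstar \bar{g}}$, so that ${\ell^{3} \!=\! 9 \kappa T}$, ${\kappa \!\geq\! c}$ and ${\eta \!\geq\! \ell}$. All constants below are independent of $T$.

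\textit{Expansion of the operator}. The coefficients of $\mN$ extend smoothly to ${s \!<\! 0}$. The change ${Y(s) \!\to\! - Y(-s)}$ exchanges the two sides of the extremum, and maps ${\mN(s)}$ to ${- \mN(-s)}$. Applying it to ${Y \!=\! p s}$ shows that ${B(0,0,p) \!=\! 0}$ for every $p$. In addition,
\begin{equation}
B (s,0,0) = a b \, u_{0} v_{0} \Big[ \p_{J} \ln F_{0} \Big]_{J(-s)}^{J(s)} .
\end{equation}
For bounded $Y$ and $p$, we therefore have
\begin{align}
A & = 2 \Fstar + \mO (s + |Y| + |p|) ,
\nonumber \\
B & = 2 \Fstar \cstar \, s + \mO (s^{2} + |Y| + s |p|) .
\label{eq:expansion}
\end{align}
We write ${\mN [Y] \!=\! 2 \Fstar (Y'' \!+\! \cstar s) \!+\! \mE [Y]}$.

\textit{Inner solution}. Let ${P_{t} \!=\! P [s/(9 \kappa t)^{1/3}]}$ and ${Y^{0} \!=\! \kappa \cstar \! \int_{0}^{t} \rd t' P_{t'}}$. From ${P''(y) \!=\! - 3 y^{2} P'(y)}$, we get ${s \, \p_{t} P_{t} \!=\! \kappa \, \p_{s}^{2} P_{t}}$. Integrating in time, with ${P_{0} \!=\! 1}$, gives ${\p_{s}^{2} Y^{0} \!=\! \cstar s \, (P_{t} \!-\! 1)}$. Hence
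\begin{equation}
w \, \p_{t} Y^{0} - 2 \Fstar (\p_{s}^{2} Y^{0} \!+\! \cstar s) = 2 \Fstar \cstar \, s P_{t} \bigg( \frac{\bar{g}}{g} - 1 \bigg) .
\label{eq:res0}
\end{equation}
For ${t \!\leq\! T}$, we also have ${|\p_{s} Y^{0}| \!\leq\! C \ell^{2}}$ and ${|Y^{0}| \!\leq\! |\cstar| \kappa t}$.

\textit{Margin}. Let ${V \!=\! \kappa t \, \xi \!+\! \ell^{3} \chi(\xi)}$, with ${\chi(0) \!=\! 0}$ and ${\chi'(\xi) \!=\! \int_{\xi}^{\infty} \rd y \, y^{1/2} \re^{-y}}$. For ${t \!\leq\! T}$, we have ${0 \!\leq\! V' \!\leq\! \ell^{2}}$, and
\begin{equation}
w \, \p_{t} V - 2 \Fstar V'' = 2 \Fstar \, s \, \mM , \quad \mM = \frac{\bar{g}}{g} \, \xi + \frac{\re^{- \xi}}{\sqrt{\xi}} .
\label{eq:margin}
\end{equation}

The form of $g$ gives ${\bar{g}/g \!\leq\! C}$ for ${\xi \!\leq\! 1}$, and ${\bar{g}/g \!\geq\! c}$ for ${\xi \!\geq\! 1}$. It also gives ${|g/\bar{g} \!-\! 1| \!\leq\! C \eta \, (\xi \!+\! \xi^{-1/2})}$. Indeed, ${|g \!-\! \bar{g}| \!\leq\! C \ell \xi}$ for ${\eps \!>\! 0}$, while ${|g \!-\! \bar{g}| \!\leq\! C (1 \!+\! |\ln \xi|)}$ and ${\bar{g} \!\geq\! c/\eta}$ for ${\eps \!=\! 0}$. Treating ${\xi \!\leq\! 1}$ and ${\xi \!\geq\! 1}$ separately, we obtain
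\begin{equation}
\mM \geq c \, (\xi + \xi^{-1/2}) , \qquad \big| \bar{g}/g - 1 \big| \leq C \eta \, \mM .
\label{eq:Mbounds}
\end{equation}

\textit{Barriers}. We set ${Y^{\pm} \!=\! Y^{0} \!\pm\! K \eta V}$, and take $T$ small enough that ${K \eta \!\leq\! 1}$. With constants independent of $K$, we then have ${|\p_{s} Y^{\pm}| \!\leq\! C \ell^{2}}$, ${|Y^{\pm}| \!\leq\! C \ell^{2} s}$ and
\begin{equation}
|\p_{s}^{2} Y^{\pm}| \leq C s \, \big( 1 + \xi^{-1/2} \re^{- \xi} \big) .
\end{equation}
In particular, $Y^{\pm}$ are admissible for small $T$. Equations~\eqref{eq:expansion} and~\eqref{eq:Mbounds} yield
\begin{equation}
|\mE [Y^{\pm}]| \leq C s \, (s \!+\! \ell^{2}) \big( 1 \!+\! \xi^{-1/2} \re^{- \xi} \big) \leq C \ell \, s \mM .
\end{equation}
Combining this with Eqs.~\eqref{eq:res0}--\eqref{eq:Mbounds}, and using ${\ell \!\leq\! \eta}$, we find
\begin{equation}
\pm \big( w \, \p_{t} Y^{\pm} - \mN [Y^{\pm}] \big) \geq (2 \Fstar K - C) \, \eta \, s \mM .
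\end{equation}
This is non-negative for $K$ large enough.

At ${s \!=\! 0}$, the functions $Y$ and $Y^{\pm}$ all vanish. At ${t \!=\! 0}$, we have ${Y^{-} \!\leq\! 0 \!\leq\! Y^{+}}$. At ${s \!=\! s_{1}}$, the hypothesis gives ${|Y \!-\! Y^{0}| \!\leq\! C \kappa t}$, while ${K \eta V \!\geq\! K s_{1} \kappa t}$. We fix $K$ large, and then take $T$ small. The comparison principle gives ${Y^{-} \!\leq\! Y \!\leq\! Y^{+}}$, so that
\begin{equation}
\big| Y (s,T) - \tfrac{1}{9} \cstar \ell^{3} \, \Phi (s/\ell) \big| \leq K \eta \, \ell^{2} s .
\end{equation}

It remains to return to $\Delta$ and $x$. We have ${a,b \!=\! 1 \!+\! \mO(s)}$ and ${|x| \!=\! s \, [1 \!+\! \mO(s)]}$, while concavity gives ${0 \!\leq\! \xi \Phi'(\xi) \!\leq\! 1}$. These substitutions cost ${\mO (\ell^{3} s)}$, and Eq.~\eqref{eq:layer} follows.

\section{Test vortices}
\label{app:Test}

With ${D_{2} \!=\! 2\kappa/|x|}$, the moments of the position, as functions of the initial position $x$, obey the backward equation ${\p_{t} \psi \!=\! \p_{x} [(\kappa/|x|) \, \p_{x} \psi]}$. Both $\psi$ and ${\p_{x} \psi / |x|}$ are continuous at ${x \!=\! 0}$. For the moment of order $j$, we set ${\psi \!=\! \ell^{j} \phi(\zeta)}$ with ${\zeta \!=\! |x|^{3}/\ell^{3}}$. This gives Kummer's equation,
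\begin{equation}
\zeta \phi'' + \big( \tfrac{1}{3} + \zeta \big) \phi' - \tfrac{j}{3} \, \phi = 0 .
\end{equation}

The second moment is even in $x$, which selects the solution that is regular in $\zeta$. The first moment is odd, which selects the one that vanishes like $\zeta^{2/3}$. Both are normalised by their initial values, using ${\Kum (\alpha ; \beta ; - \zeta) \!\sim\! \Gamma(\beta) \, \zeta^{- \alpha} / \Gamma(\beta \!-\! \alpha)}$ for large $\zeta$. We obtain
\begin{align}
\langle x^{2}(t) \rangle & = \frac{\ell^{2}}{\Gamma(1/3)} \, \Kum \big( \!-\! \tfrac{2}{3} ; \tfrac{1}{3} ; - \zeta \big) ,
\nonumber \\
\langle x(t) \rangle & = \frac{\Gamma(4/3)}{\Gamma(5/3)} \, \frac{x |x|}{\ell} \, \Kum \big( \tfrac{1}{3} ; \tfrac{5}{3} ; - \zeta \big) .
\end{align}
The combination ${\langle x^{2}(t) \rangle \!-\! 2 x \langle x(t) \rangle \!+\! x^{2}}$ gives Eq.~\eqref{eq:m}.

\section{Parameters of the published simulations}
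\label{app:Numbers}

We use units in which $G$, $J_{0}$ and the background circulation are unity.

\textit{Frequency profile}. Profile (1) of FC25 is generated by the background distribution ${(J \!+\! \half)^{-3}/\pi}$, for ${J \!\geq\! \half}$. Therefore
\begin{equation}
\Omega (J) = - \frac{1 - (J + \half)^{-2}}{4 \pi J} .
\end{equation}
With ${y \!=\! J \!+\! \half}$, the extremum solves ${y^{3} \!-\! 3y \!+\! 1 \!=\! 0}$. We find ${\Jstar \!=\! 2 \cos (2\pi/9) \!-\! \half \!\simeq\! 1.0321}$ and ${\Opp \!\simeq\! 0.08396}$. The dynamical time is ${\Tdyn \!=\! 2\pi/|\Omega(1)| \!\simeq\! 142.1}$.

\textit{Initial condition}. We have ${\gamma \!=\! q/N}$ and
\begin{equation}
F_{0} = \frac{15 \, q}{32 \pi \sigma_{0}} \bigg[ 1 - \frac{(J \!-\! 1)^{2}}{\sigma_{0}^{2}} \bigg]^{2} , \qquad |J \!-\! 1| \leq \sigma_{0} .
\end{equation}
The text of FC25 does not quote $\sigma_{0}$. We infer ${\sigma_{0} \!=\! 0.2}$ from their measurement range, ${0.8 \!\leq\! J \!\leq\! 1.2}$. This agrees with the edge of their blocked region, ${J \!\simeq\! 0.9}$, which is the resonant partner of ${J \!=\! 1.2}$. It follows that ${\Fstar \!\simeq\! 0.708 \, q}$ and ${F_{0}'(\Jstar) \!\simeq\! - 2.33 \, q}$.

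\textit{Layer width}. For ${\eps \!=\! 0.01}$, we have ${\rho \!\simeq\! \exp (- \eps / \sqrt{2 \Jstar})}$ at the extremum, and Eq.~\eqref{eq:Lambda} gives ${\Lstar^{2} \!\simeq\! 1.070}$. Equations~\eqref{eq:kappa} and~\eqref{eq:Tmax} then give
\begin{equation}
\kappa \Tdyn \simeq 2566 \, \frac{q^{2}}{N} , \qquad 9 \kappa \Tmax \simeq 1.170 \!\times\! 10^{-4} .
\end{equation}
Hence ${\ell^{2}(\Tmax) \!\simeq\! 2.39 \!\times\! 10^{-3}}$. With ${\Opp \Tdyn \!\simeq\! 11.93}$, and a numerical prefactor of $9.14$, Eq.~\eqref{eq:Treg} gives ${\Treg \!\simeq\! 320 \, \Tdyn}$.

\textit{Check}. For a quadratic frequency profile and local values of $F$ and $\rho$, the self-consistent relation of FC25 reduces to ${D_{\star}^{3/2} \!=\! \gamma \Fstar \Jstar |\Opp|^{-1/2} \sum_{k>0} \rho^{2k} k^{-3/2}}$. The sum is close to $2.21$. With the values above, the rescaled solution is ${2.6 \!\times\! 10^{6}}$, which is the number that they report. This supports our reading of their parameters.

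\end{document}
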